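\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Identifying risk aversion in first-price auctions\\
without exclusion restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric identification of risk aversion from first-price bids has so far
required an exogenous number of bidders or an instrument for participation. This
paper identifies the utility function with the number of bidders held fixed. Let
private values have unknown location, scale and shape, with the shape common across
auctions. Among utility functions with finite marginal utility at zero, the model is
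identified if and only if the scale varies. The source of this variation can be
unobserved: under multiplicative auction heterogeneity, two bids per auction suffice.
We also treat linear and additive quantile specifications. If marginal utility may be
infinite and the scale varies over an interval, an analytic utility function is
unidentified exactly when it is a power function or values are uniform. With two
scales, Lipschitz densities and $L$ bids at each scale, the minimax estimation rate
is $L^{-1/3}\log L$, and a recursive plug-in estimator attains it.
\end{abstract}

\section{Introduction}

Bidders' attitudes towards risk are central to auction design. They determine which
format raises more revenue and how the seller should set a reserve price
\citep{MR84}. They are also hard to measure, because a high bid may reflect either a
high value or a fear of losing. The usual remedy is to compare auctions with
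different numbers of bidders and to assume that the distribution of values stays the
same. However, more valuable objects attract more bidders, and instruments for
participation are scarce. This paper shows that variation in the stakes can take the
place of variation in competition. When all values are doubled, risk-neutral bidders
double their bids, and departures from this proportionality trace out the utility
function. We do not need to know by how much values change, or even to observe the
variable that changes them.

\citet{GPV09} (GPV henceforth) study the symmetric independent private value model
with $n+1$ bidders and utility function $U$. Let $v(\alpha\mid x)$ and
$b(\alpha\mid x)$ be the $\alpha$-quantiles of values and bids in auctions with
characteristics $x$. Equilibrium implies
\begin{equation}\label{eq:foc}
v(\alpha\mid x)=b(\alpha\mid x)+h\bigl(R(\alpha\mid x)\bigr),\qquad
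R(\alpha\mid x):=\alpha\,b'(\alpha\mid x)/n,
\end{equation}
where $h$ is the inverse of $U/U'$. The data reveal $b$ and $R$. If $v$ is
unrestricted, a change in $h$ can be absorbed by $v$, so some further restriction is
necessary. GPV prove that $U$ is nonparametrically identified when the number of
bidders, or an instrument for it, is excluded from the value distribution.

Later work has largely retained this restriction. \citet{Z18} develops nonparametric
estimators under it. \citet{GZ19} allow for unobserved auction heterogeneity, and
obtain bounds when the restriction is weakened. \citet{GG22} use it to estimate a
power utility function in a quantile regression model. \citet{CGLL20} allow for
selective entry, given exogenous variation in potential competition or in entry
costs. A different route, taken by \citet{LP08}, requires additional data from
ascending auctions.

The closest paper to ours is \citet{CGPV11} (CGPV henceforth), who introduced the
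idea of learning risk aversion from heterogeneity across objects. They need no
exclusion restriction and restrict only one conditional quantile of values, but both
that quantile and the utility function are parametric. To our knowledge, it has
remained open whether a nonparametric utility function is identified without an
exclusion restriction in the specifications commonly used for auction heterogeneity.
These are the separable model of \citet{HHS03}, the quantile regression of
\citet{GG22}, and the unobserved heterogeneity model of \citet{K11}. We answer this
question for all three. Compared with CGPV, we restrict how all quantiles move with
the object, but we parametrize neither the utility function nor the distribution of
values.

Our proofs draw on several existing techniques. Iterating a compatibility condition
towards the lowest bid is the method of GPV. Their iteration is a contraction. Ours
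amplifies errors at exactly the rate at which bids approach their lower bound, and
leads to the functional equation studied by \citet{K1884}. This difference accounts
for a one-dimensional ambiguity in identification and for a logarithm in the minimax
rate. To resolve the ambiguity, we show that it forces an observed function to have a
single-index form, an argument used for selection models by \citet{EJL16} and
\citet{KL25}. For unobserved heterogeneity we exploit a moving support, as in
\citet{DF15}, together with the Hilbert space argument behind the uniqueness of
triangular factorizations \citep{GK70}.

Section~\ref{sec:model} sets out the model and the identification results.
Section~\ref{sec:est} constructs the estimator and gives the minimax rate, and
Section~\ref{sec:con} discusses limitations. All proofs are in the Appendix.

\section{The auction model}\label{sec:model}

We fix the number of bidders $n+1\ge2$ throughout. Auctions of different sizes are
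never compared, so the value distribution may depend on $n$ in any way. Until
Section~\ref{sec:uh}, the distribution of bids is observed for each $x$ in a set
$\mathcal X$. Primes on quantile functions denote derivatives in $\alpha$.

\begin{assumption}\label{ass:reg}
(i) The utility function $U$ is common to all bidders and auctions. It is continuous
and increasing with $U(0)=0$, and twice continuously differentiable on $(0,\infty)$
with $U'>0\ge U''$; (ii) $\lambda:=U/U'$ extends to a function on $[0,\infty)$ with a
locally Lipschitz derivative; (iii) given $x$, values are i.i.d., and
$v(\cdot\mid x)$ has a positive Lipschitz derivative on $[0,1]$; (iv) there is no
binding reserve price, and bidders play the symmetric, increasing, differentiable
equilibrium.
\end{assumption}

These are the usual regularity conditions. Part (iv) means that $b$ is continuous on
$[0,1]$ and differentiable on $(0,1]$, that $b\le v$, and that the rent $m:=v-b$
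solves
\begin{equation}\label{eq:ode}
m'(\alpha)=v'(\alpha)-n\lambda(m(\alpha))/\alpha,\qquad m(0)=0.
\end{equation}
This is \eqref{eq:foc} with $R=\lambda(m)$. As $\lambda(0)=0$ and $\lambda'\ge1$, the
function $h=\lambda^{-1}$ has $h(0)=0$ and a locally Lipschitz derivative with
$0<h'\le1$. We call a function with these properties \emph{admissible}. Conversely,
an admissible function on a compact interval, extended affinely, yields a utility
function $U(u)=\exp\int_1^u dt/\lambda(t)$ that satisfies (i) and (ii).

We say that the model is \emph{identified} if every structure $(\tilde U,\tilde v)$
that satisfies the maintained assumptions and generates the same data has
$\tilde h=h$ on the range of $R$. Then $\tilde v=v$, and $U$ is determined up to a
positive factor on the whole range of equilibrium rents. A special role is played by
\[
\theta:=h'(0)=\lim_{u\downarrow0}uU'(u)/U(u)\in(0,1].
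\]
If marginal utility at zero is finite, then $\theta=1$. This covers risk neutrality,
constant absolute risk aversion, and constant relative risk aversion with positive
wealth. The power function $U(u)=u^\theta$ with $\theta<1$ is the leading example of
the other case.

\begin{lemma}\label{lem:eq}
Let Assumption~\ref{ass:reg} hold.
\begin{enumerate}
\item[(i)] $b'$ is positive and Lipschitz, $R'$ is Lipschitz, $R(0)=0$, and
$c:=R'(0)=v'(0)/(n+\theta)$. On $[\alpha/2,\alpha]$, $b''$ is Lipschitz with constant
$C/\alpha$.
\item[(ii)] For two value quantile functions, $|R_0-R_1|\le C\max|v_0'-v_1'|$. If
$v_0'>v_1'$ on $[0,1]$, then $R_1\le\bar\kappa R_0$ for some $\bar\kappa<1$.
\item[(iii)] If $\alpha v'(\alpha)$ is nondecreasing, that is, if the distribution
function of values is log-concave, then $R'>0$ on $[0,1]$.
\item[(iv)] Conversely, let $b$ be any function such that $b'$ is positive and
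Lipschitz and $R=\alpha b'/n$ has a Lipschitz derivative. If $\tilde h$ is admissible
and $\tilde v:=b+\tilde h(R)$ has a positive derivative, then $b$ is the equilibrium
bid quantile function for $(\tilde U,\tilde v)$.
\end{enumerate}
The constants in (i) and (ii) depend only on $n$, on upper and lower bounds and
Lipschitz constants for $v'$ and $h'$, and, for $\bar\kappa$, on $\min(v_0'-v_1')$.
\end{lemma}

\subsection{Observed heterogeneity}

We first consider the location--scale specification.

\begin{assumption}\label{ass:ls}
$v(\alpha\mid x)=\mu(x)+\sigma(x)q(\alpha)$, where $\mu$, $\sigma>0$ and $q$ are
unknown functions, normalized by $q(0)=0$ and $q'(0)=1$.
\end{assumption}

Every covariate may enter both $\mu$ and $\sigma$. The additive and multiplicative
models are special cases, and \citet{GG22} derive this specification from elliptical
random coefficients. By Lemma~\ref{lem:eq}(i), $\mu(x)=b(0\mid x)$ and
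$\sigma(x)=(n+\theta)c(x)$, so relative scales are identified whatever the utility
function. For an observationally equivalent structure, let $k:=\tilde h-h$.
Subtracting the two versions of \eqref{eq:foc} gives
\begin{equation}\label{eq:dev}
k\bigl(R(\alpha\mid x)\bigr)=\sigma(x)\delta(\alpha),\qquad
\delta:=\frac{n+\tilde\theta}{n+\theta}\,\tilde q-q .
\end{equation}

\begin{prop}\label{prop:main}
Let Assumptions~\ref{ass:reg} and~\ref{ass:ls} hold, and let $\theta$ be known, as it
is when marginal utility at zero is assumed finite. The model is identified if and
only if $\sigma$ is not constant on $\mathcal X$.
\end{prop}

Thus one binary covariate with an unknown effect on the scale identifies the entire
utility function. No utility function and no shape $q$ is exceptional. In particular,
risk neutrality is distinguishable from every alternative with finite marginal
utility that is nonlinear on the range of rents.

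The shape of the value distribution need not be constant. The next result lets it
change with the covariates, linearly or additively.

\begin{prop}\label{prop:qr}
Let Assumption~\ref{ass:reg} hold, let $\theta$ be known, and restrict attention to
utility functions for which $\lambda$ is infinitely differentiable on some interval
$[0,u_0)$. Consider either of the following models, in which all functions are
unknown.
\begin{enumerate}
\item[(a)] $v(\alpha\mid x)=\mu(x)+\gamma_0(\alpha)+x^\top\gamma_1(\alpha)$. The set
$\mathcal X$ contains $x_0$, $x_2$ and a point $x_1$ strictly between them, and
$v'(\cdot\mid x_0)>v'(\cdot\mid x_2)$ on $[0,1]$.
\item[(b)] $v(\alpha\mid s,t)=\mu(s,t)+\gamma_1(\alpha,s)+\gamma_2(\alpha,t)$. The set
$\mathcal X$ contains $x_0=(s_0,t_0)$, $x_1=(s_1,t_0)$, $x_2=(s_0,t_1)$ and
$x_3=(s_1,t_1)$, and $v'(\cdot\mid x_0)>v'(\cdot\mid x_j)$ on $[0,1]$ for $j=1,2$.
\end{enumerate}
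Then $h$ is identified on the range of $R(\cdot\mid x_0)$, and $v(\cdot\mid x_j)$ is
identified for each $j$. In (a), if $x$ is scalar or $x_1$ is interior to
$\mathcal X$, the whole model is identified.
\end{prop}

We now return to Assumption~\ref{ass:ls} and let $\theta$ be unknown.
Proposition~\ref{prop:main} shows that at most this one number is undetermined. With
two scales it can indeed be undetermined.

\begin{prop}\label{prop:set}
Let Assumptions~\ref{ass:reg} and~\ref{ass:ls} hold with $\theta$ unknown. Suppose
that $\sigma$ takes exactly two values $\sigma_0>\sigma_1$ and that
$\alpha q'(\alpha)$ is nondecreasing. Put $\kappa=\sigma_1/\sigma_0$ and
$T=R_1\circ R_0^{-1}$, and let $T^i$ be the $i$th iterate of $T$. The limit
$k_*=\lim_i\kappa^{-i}T^i$ exists and has a positive derivative, and the sharp
identified set for $h$ on $[0,R_0(1)]$ is
\[
\bigl\{h+tk_*:\ -\min(h'/k_*')<t\le\min\bigl((1-h')/k_*'\bigr)\bigr\}.
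\]
\end{prop}

Continuous variation in the scale removes this ambiguity. A nonzero solution of
\eqref{eq:dev} requires $R$ to depend on $(\alpha,x)$ only through the index
$\sigma(x)\delta(\alpha)$, and the equilibrium equation rarely allows this.

\begin{prop}\label{prop:class}
Let Assumptions~\ref{ass:reg} and~\ref{ass:ls} hold with $\theta$ unknown, and let
the range of $\sigma$ be an interval $[\sigma_1,\sigma_0]$ with $\sigma_1<\sigma_0$.
\begin{enumerate}
\item[(a)] If $\lambda$ is not affine on any nondegenerate interval and values are
not uniformly distributed, the model is identified.
\item[(b)] If $U$ is a power function (possibly linear) or values are uniformly
distributed, the model is not identified.
\end{enumerate}
In particular, if $U$ is real analytic on $(0,\infty)$, identification fails if and
only if $U$ is a power function or values are uniform.
\end{prop}

The conditions in (a), and analyticity, concern only the true structure. Competing
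structures range over everything allowed by Assumptions~\ref{ass:reg}
and~\ref{ass:ls}. Part (b) also shows why scale variation looks uninformative in the
most familiar parametric model: under power utility, bids are proportional to the
scale for every exponent.

\subsection{Unobserved heterogeneity}\label{sec:uh}

Suppose next that there are no covariates, and that the bidders observe an auction
characteristic $Y$ which the researcher does not.

\begin{assumption}\label{ass:uh}
Values are $V_i=Y+\sigma(Y)q(A_i)$, where the $A_i$ are i.i.d.\ uniform on $[0,1]$
and independent of $Y$, and $q$ is normalized as before. The distribution of $Y$ is
unknown with compact support, and $\sigma$ is unknown, positive and continuous.
Assumption~\ref{ass:reg} holds conditionally on $Y$.
\end{assumption}

The distribution of $Y$ may be discrete or continuous. The multiplicative model
$V_i=W\varepsilon_i$ of \citet{K11}, with compact supports in $(0,\infty)$, is the
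case in which $Y$ is $W$ times the lower bound of $\varepsilon_i$ and $\sigma(y)$ is
proportional to $y$. Deconvolution is not available here, because bids do not inherit
the multiplicative form of values under a general utility function.

\begin{prop}\label{prop:uh}
Let Assumption~\ref{ass:uh} hold, and suppose that only the joint distribution of the
bids $(B_1,B_2)$ of two given bidders is observed. If $\theta$ is known, the model
and the distribution of $Y$ are identified if and only if $\sigma(Y)$ is
nondegenerate. If $\theta$ is unknown, Propositions~\ref{prop:set}
and~\ref{prop:class} hold with $\mathcal X$ the support of $Y$.
\end{prop}

In the multiplicative model with finite marginal utility, therefore, risk aversion is
identified exactly when unobserved heterogeneity is present. Neither covariates nor
variation in the number of bidders are needed.

\section{The estimator}\label{sec:est}

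We study the smallest design covered by Proposition~\ref{prop:main}. Let $\theta=1$,
and suppose that we observe $L$ i.i.d.\ bids from each of two independent groups of
auctions, $j=0,1$, with unknown $\kappa=\sigma_1/\sigma_0<1$. Write
$\beta_j=b_j-b_j(0)$ and $\bar r=\max R_0$. Equation \eqref{eq:foc} gives
\begin{equation}\label{eq:rec}
h(R_0(\alpha))=\kappa^{-1}h(R_1(\alpha))+\kappa^{-1}\beta_1(\alpha)-\beta_0(\alpha).
\end{equation}
We iterate this identity until the argument of $h$ is small, and then use
$h(r)\approx r$.

Let $\hat b_j$ be the piecewise linear function whose value at $i/L$ is the $i$th
smallest bid in group $j$, with $\hat b_j(0)=\hat b_j(1/L)$. Put
$\hat\beta_j=\hat b_j-\hat b_j(0)$, $\epsilon=(\log L/L)^{1/3}$ and
$w_\alpha=\epsilon^{3/5}\alpha^{2/5}/4$.

\medskip\noindent\textsc{Step 1.} Compute
$\hat\kappa=\hat\beta_1(L^{-1/3})/\hat\beta_0(L^{-1/3})$ and, for
$\alpha\in[\epsilon,1]$,
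\[
\hat R_j(\alpha)=\frac{\alpha}{n}\cdot
\frac{3\hat b_j(\alpha)-4\hat b_j(\alpha-w_\alpha)+\hat b_j(\alpha-2w_\alpha)}
{2w_\alpha}.
\]

\noindent\textsc{Step 2.} Given $r\ge0$, set $r_0=\min\{r,\max\hat R_0\}$. While
$r_i>\hat R_0(\epsilon)$, let $\alpha_i$ be the smallest solution of
$\hat R_0(\alpha)=r_i$ in $[\epsilon,1]$, and set $r_{i+1}=\hat R_1(\alpha_i)$. With
$N$ the first index such that $r_N\le\hat R_0(\epsilon)$, put
\[
\hat h(r)=\hat\kappa^{-N}r_N+\sum_{i<N}\hat\kappa^{-i}
\bigl\{\hat\beta_1(\alpha_i)/\hat\kappa-\hat\beta_0(\alpha_i)\bigr\}.
\]
If the recursion has not stopped after $L$ steps, put $\hat h(r)=r$.

\medskip
The value quantiles are estimated by $\hat v_j=\hat b_j+\hat h(\hat R_j)$. For
$\Lambda\ge2$, let $\mathcal P_\Lambda$ be the class of two-group structures that
satisfy Assumptions~\ref{ass:reg} and~\ref{ass:ls} with $\theta=1$ and
\[
\Lambda^{-1}\le\kappa\le1-\Lambda^{-1},\qquad
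\Lambda^{-1}\le v_0'\le\Lambda,\qquad h'\ge\Lambda^{-1},
\]
and for which $v_0'$ and $h'$ are $\Lambda$-Lipschitz.

\begin{prop}[Rate of convergence]\label{prop:upper}
Uniformly over $\mathcal P_\Lambda$,
\[
\sup_{r\le\bar r}|\hat h(r)-h(r)|
+\max_j\sup_{\alpha\ge\epsilon}|\hat v_j(\alpha)-v_j(\alpha)|
=O_p(L^{-1/3}\log L).
\]
\end{prop}

The factor $L^{-1/3}$ is the error in $\hat\kappa$, and it is incurred at each of
about $\log L$ steps. No estimator avoids this accumulation.

\begin{prop}[Optimality]\label{prop:lower}
For every sufficiently large $\Lambda$ there is $a>0$ such that
\[
\liminf_{L\to\infty}\ \inf_{\check h}\ \sup_{\mathcal P_\Lambda}\
P\Bigl[\sup_{r\le\bar r}|\check h(r)-h(r)|\ge aL^{-1/3}\log L\Bigr]>0,
\]
where the infimum is over all estimators.
\end{prop}

\section{Concluding remarks}\label{sec:con}

The restrictions already used to control for auction heterogeneity are enough to
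identify a nonparametric utility function with finite marginal utility, provided that
the heterogeneity moves the dispersion of values. Researchers who doubt the
exogeneity of participation can therefore recover risk aversion separately for each
number of bidders. Comparing the recovered value distributions then provides a check
on exogenous participation that does not presume risk neutrality.

Our results concern symmetric independent private values with no binding reserve
price. With two scales they rely on the lower end of the bid distribution, and
Proposition~\ref{prop:lower} measures the cost of this reliance. We have not
determined the optimal rate with a continuum of scales or with unobserved
heterogeneity, nor examined finite-sample performance.

\appendix
\section{Proofs for Identification Results}

Throughout, $C$ denotes a finite constant that may change from line to line.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
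Suppose that $d$, $f$ and $\xi$ are continuous on $[0,1]$, $0\le\xi\le\bar\xi$,
$d(0)=0$, and $d'=f-\xi d/\alpha$ on $(0,1]$. Then
$d(\alpha)=\int_0^\alpha f(t)\exp\{-\int_t^\alpha\xi(u)\,du/u\}\,dt$, so
\begin{equation}\label{eq:lin}
|d(\alpha)|\le\int_0^\alpha|f|,\qquad\text{and}\qquad
d(\alpha)\ge\frac{\alpha\min f}{1+\bar\xi}\quad\text{if }f\ge0.
\end{equation}

(i) By \eqref{eq:ode}, $0\le m\le C\alpha$. Let $\xi=n\int_0^1\lambda'(tm)\,dt$, so
that $m'=v'-\xi m/\alpha$ and $\xi=n/\theta+O(\alpha)$. By \eqref{eq:lin},
$m\ge\alpha/C$. Put $y=\theta v'(0)/(n+\theta)$ and $d=m-y\alpha$. Then
$d'=(v'-y-\xi y)-\xi d/\alpha$, and the term in parentheses is $O(\alpha)$. Hence
$d=O(\alpha^2)$ and $d'=O(\alpha)$. It follows that $R=\lambda(m)$ is continuously
differentiable on $[0,1]$ with $R'=y/\theta+O(\alpha)$. Therefore $b'=nR/\alpha$ is
bounded away from zero, and $b''=n(\alpha R'-R)/\alpha^2$ is bounded. So $b'$,
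$m'=v'-b'$ and $R'=\lambda'(m)m'$ are Lipschitz. Finally,
$b'''=(nR''-2b'')/\alpha$ almost everywhere.

(ii) The difference $d=m_0-m_1$ solves $d'=(v_0'-v_1')-\xi d/\alpha$ with
$\xi=n\int_0^1\lambda'(m_1+td)\,dt$. The first claim follows from \eqref{eq:lin}. In
particular, the solution of \eqref{eq:ode} is unique. If $v_0'>v_1'$, then
$R_0-R_1\ge d\ge\alpha/C$, while $R_0\le C\alpha$.

(iii) Equation \eqref{eq:ode} reads $\alpha h'(R)R'=\alpha v'-nR$, and $R'(0)>0$.
Suppose that $R'$ has a first zero $\alpha_1$. On $[\alpha_1/2,\alpha_1]$ we have
$\alpha v'(\alpha)\le\alpha_1v'(\alpha_1)=nR(\alpha_1)$, so $D=R(\alpha_1)-R$
satisfies $-D'\le CD$. As $D(\alpha_1/2)>0$, this gives $D(\alpha_1)>0$, a
contradiction.

(iv) A bidder of rank $\alpha>0$ who bids $b(a)$ earns
$a^n\tilde U(\tilde v(\alpha)-b(a))$. Where this is positive, its derivative in $a$
has the sign of
\[
\tilde\lambda(\tilde v(\alpha)-b(a))-R(a)
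=\tilde\lambda(\tilde v(\alpha)-b(a))-\tilde\lambda(\tilde v(a)-b(a)),
\]
which is the sign of $\alpha-a$. Every other bid yields a nonpositive payoff or is
worse than $b(1)$. Thus $b(\alpha)$ is a best response. A bidder of rank zero cannot
earn a positive payoff.
\end{proof}

The next lemma turns a linear restriction across auctions into a uniqueness result.

\begin{lemma}\label{lem:unique}
Let $R_0,\dots,R_J$ be continuous on $[0,1]$, with $R_j(\alpha)=c_j\alpha+o(\alpha)$,
$c_j>0$, and $0\le R_j\le\bar\kappa R_0$ for $j\ge1$, where $\bar\kappa<1$. Let
$a_0,\dots,a_J$ be real numbers and $M$ a positive integer such that
\begin{equation}\label{eq:M}
\textstyle\sum_{j\ge1}|a_j|c_j^M<|a_0|c_0^M,
\end{equation}
and put $\chi(p)=\sum_ja_jc_j^p$. Suppose that $\sum_ja_jk(R_j(\alpha))=0$ for all
$\alpha$, that $k(r)=\sum_{p=1}^{M-1}k_pr^p+O(r^M)$ as $r\to0$, and that $k_p=0$
whenever $\chi(p)=0$. Then $k=0$ on the range of $R_0$.
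\end{lemma}

\begin{proof}
If $k_p$ were the first nonzero coefficient, we would have
$0=k_p\chi(p)\alpha^p+o(\alpha^p)$, which is impossible. Hence $k(r)=O(r^M)$. For
$r\le\max R_0$, let $\alpha(r)$ be the smallest solution of $R_0(\alpha)=r$, and put
$T_j(r)=R_j(\alpha(r))$. For $j\ge1$ we have $T_j(r)\le\bar\kappa r$ and
$T_j(r)/r\to c_j/c_0$ as $r\to0$, and
\begin{equation}\label{eq:prop}
\textstyle k(r)=-\sum_{j\ge1}(a_j/a_0)\,k(T_j(r)).
\end{equation}
By \eqref{eq:M}, there are $r_*>0$ and $\gamma<1$ such that
$\sum_{j\ge1}|a_j/a_0|(T_j(r)/r)^M\le\gamma$ on $(0,r_*]$ and
$S:=\sup_{0<r\le r_*}|k(r)|/r^M$ is finite. Then \eqref{eq:prop} gives
$S\le\gamma S$, so $k=0$ on $[0,r_*]$. By \eqref{eq:prop} again, if $k$ vanishes on
$[0,r]$, it vanishes on $[0,\min\{r/\bar\kappa,\max R_0\}]$. Finitely many such steps
cover the range of $R_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
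Choose two points with scales $\sigma_0>\sigma_1$. By \eqref{eq:dev},
$\sigma_1k(R_0)-\sigma_0k(R_1)=0$, and Lemma~\ref{lem:eq}(ii) gives
$R_1\le\bar\kappa R_0$. As $c_j$ is proportional to $\sigma_j$, condition
\eqref{eq:M} holds with $M=2$. Since $k'(0)=\tilde\theta-\theta=0$, we have
$k(r)=O(r^2)$, and Lemma~\ref{lem:unique} gives $k(R_0)=0$. Hence $\delta=0$, and
\eqref{eq:dev} gives $k(R(\cdot\mid x))=0$ for every $x$.

If $\sigma$ is constant, $R$ does not depend on $x$. For small $t>0$, the function
$\tilde h(r)=h(r)-tr^2$ is admissible on the range of $R$ and has the same $\theta$.
The function $\tilde v=v-tR^2$ has a positive derivative and satisfies
Assumption~\ref{ass:ls}. By Lemma~\ref{lem:eq}(iv), this structure generates the same
bids.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qr}]
In (a), write $x_1=\tau x_0+(1-\tau)x_2$ and take $(a_0,a_1,a_2)=(\tau,-1,1-\tau)$.
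In (b), take $(a_0,\dots,a_3)=(1,-1,-1,1)$. In both cases
$\sum_ja_jv(\alpha\mid x_j)$ is constant in $\alpha$, and so is the same sum for
$\tilde v$. By \eqref{eq:foc}, $\sum_ja_jk(R_j)$ is constant, and it vanishes at
$\alpha=0$. The restriction also implies $v'(\cdot\mid x_0)>v'(\cdot\mid x_j)$ for
every $j\ge1$. Thus $R_j\le\bar\kappa R_0$ and $c_j<c_0$, so \eqref{eq:M} holds for
large $M$.

In (a), $c_1=\tau c_0+(1-\tau)c_2$ with $c_0\ne c_2$. In (b), $c_0+c_3=c_1+c_2$, with
$c_1$ and $c_2$ strictly between $c_3$ and $c_0$. In both cases, strict convexity of
$c\mapsto c^p$ gives $\chi(p)>0$ for all $p\ge2$. The function $k$ is smooth near
zero with $k'(0)=0$, so Lemma~\ref{lem:unique} gives $k=0$ on the range of $R_0$.
This contains the range of each $R_j$.

For the last claim, note that
$k(R(\alpha\mid x))=(\tilde v-v)(\alpha\mid x)-(\tilde v-v)(0\mid x)$ is affine in
$x$. If $x$ is scalar, it vanishes at two points and hence everywhere. If $x_1$ is
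interior, then $v'(\cdot\mid x)<v'(\cdot\mid x_0)$ for $x$ near $x_1$. By
Lemma~\ref{lem:eq}(ii), the affine function then vanishes on an open set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
By Lemma~\ref{lem:eq}, $T$ has a positive Lipschitz derivative, $T'(0)=\kappa$, and
$T(r)\le\bar\kappa r$. We have
\[
\log(\kappa^{-i}T^i)'(r)=\sum_{l<i}\log\{T'(T^l(r))/\kappa\}.
\]
The $l$th term is $O(\bar\kappa^{\,l})$, so the series converges uniformly. It
follows that $(T^l)'\le C\kappa^l$, so the Lipschitz constants of the terms are
summable as well. Hence $k_*$ exists, has a positive Lipschitz derivative, and
satisfies $k_*(0)=0$, $k_*'(0)=1$ and $k_*(R_1)=\kappa k_*(R_0)$.

If $k$ comes from an equivalent structure, Lemma~\ref{lem:unique} with $M=2$ applies
to $k-k'(0)k_*$, so $k=tk_*$ for some $t$. The stated range of $t$ is exactly the
condition that $h+tk_*$ be admissible. Conversely, for such $t$, the functions
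$\tilde v_j=b_j+(h+tk_*)(R_j)$ have positive derivatives because $R_j'>0$, and
$\tilde v_1-\tilde v_1(0)=\kappa\{\tilde v_0-\tilde v_0(0)\}$.
Lemma~\ref{lem:eq}(iv) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Write $R(\alpha,\sigma)$ for $R$ at scale $\sigma$, and let $[0,\bar r]$ be its
range. By Lemma~\ref{lem:eq}(ii), for $\alpha>0$ it is strictly increasing and
Lipschitz in $\sigma$. Thus the intervals
$J_\alpha=[R(\alpha,\sigma_1),R(\alpha,\sigma_0)]$ are nondegenerate, and they cover
$(0,\bar r]$.

(a) Suppose that \eqref{eq:dev} holds with $k$ not identically zero on $[0,\bar r]$.
By the proof of Proposition~\ref{prop:main}, $k'(0)\ne0$. We may therefore multiply
$k$ and $\delta$ by a constant so that $\delta'(0)=1$.

We first show that $R$ has a single-index form. If $\delta$ had a first positive zero
$\alpha_1$, then $k$ would vanish on $J_{\alpha_1}$. For an interior $\sigma$ and
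$\alpha$ slightly below $\alpha_1$, we have $R(\alpha,\sigma)\in J_{\alpha_1}$ and so
$\delta(\alpha)=0$, a contradiction. Hence $\delta>0$ on $(0,1]$. Taking difference
quotients in $\sigma$ in \eqref{eq:dev} gives $k'\ge\delta(\alpha)/C$ on $J_\alpha$.
So $k$ has a continuously differentiable inverse $\rho$, and
$R(\alpha,\sigma)=\rho(\sigma\delta(\alpha))$.

Let $\omega=(h\circ\rho)'$, $e_1(\alpha)=\alpha\delta'(\alpha)/\delta(\alpha)$ and
$e_2(\alpha)=\alpha q'(\alpha)/\delta(\alpha)$. Substitute the index form into
\eqref{eq:ode} and multiply by $\alpha/(\sigma\delta(\alpha))$. This yields
\begin{equation}\label{eq:sep}
n\rho(z)/z+e_1(\alpha)\,\omega(z)=e_2(\alpha)\qquad
\text{for all }z\in Z_\alpha:=[\sigma_1\delta(\alpha),\sigma_0\delta(\alpha)].
\end{equation}
If $\omega$ were constant on some $Z_\alpha$, then $\rho$ would be linear there by
\eqref{eq:sep}, and $h\circ\rho$ would be affine. Then $h$ would be affine on
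$J_\alpha$, which is excluded. So each $Z_\alpha$ has interior points $z,z'$ with
$\omega(z)\ne\omega(z')$. Both points lie in $Z_a$ for all $a$ near $\alpha$, and
\eqref{eq:sep} at these two points is a nonsingular linear system for
$(e_1(a),e_2(a))$ whose coefficients do not depend on $a$. Thus $e_1$ and $e_2$ are
locally constant on $(0,1]$. Both tend to one as $\alpha\to0$, so $e_1=e_2=1$. It
follows that $\delta(\alpha)=\alpha$ and $q'=1$. Values are then uniform, contrary to
hypothesis.

(b) It suffices to find $k$ and $\delta$ with Lipschitz derivatives, $k(0)=0$ and
$k'>0$, such that $k(R(\alpha,\sigma))=\sigma\delta(\alpha)$. Indeed, for small
$t>0$, Lemma~\ref{lem:eq}(iv) then applies to $\tilde h=h-tk$ and
$\tilde v=\mu+\sigma(q-t\delta)$. If $U$ is a power function, \eqref{eq:ode} is
linear, so $R$ is proportional to $\sigma$ and we take $k(r)=r$. If
$q(\alpha)=\alpha$, uniqueness in \eqref{eq:ode} gives
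$R(\alpha,\sigma)=\rho(\sigma\alpha)$ with $\rho(z)=R(z/\sigma_0,\sigma_0)$. By
Lemma~\ref{lem:eq}(i) and (iii), $\rho'$ is positive and Lipschitz, and we take
$k=\rho^{-1}$.

Finally, if $U$ is analytic and $\lambda$ is affine on an interval, then $\lambda$ is
affine everywhere. As $\lambda(0)=0$, $U$ is a power function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uh}]
Let $\pi$ be the distribution of $Y$ and $g(\cdot\mid y)$ the conditional bid
density. By Lemma~\ref{lem:eq}(i), its support is an interval with left endpoint $y$
and length at least some $\ell>0$. On that interval it is Lipschitz, bounded, and
bounded away from zero, uniformly in $y$. For bounded Borel $\varphi$, put
$K\varphi(y)=E[\varphi(B_1)\mid Y=y]$. Conditional independence gives
\begin{equation}\label{eq:gram}
\langle K\varphi,K\psi\rangle_{L^2(\pi)}=E[\varphi(B_1)\psi(B_2)].
\end{equation}
Fix $t$. Let $\mathcal F_t$ be the bounded Borel functions that vanish on
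$[t,\infty)$, and $\mathcal H_t$ the elements of $L^2(\pi)$ that vanish there. As
$B_1\ge Y$, we have $K\mathcal F_t\subset\mathcal H_t$.

We claim that $K\mathcal F_t$ is dense in $\mathcal H_t$. Let $f\in\mathcal H_t$ be
orthogonal to it, so that $\int g(b\mid y)f(y)\,\pi(dy)=0$ for almost every $b<t$.
Suppose that the signed measure $\nu(dy)=g(y\mid y)f(y)\,\pi(dy)$ is nonzero, and let
$y_0<t$ be the smallest point of its support. For
$y_0\le y\le b<y_1:=\min\{t,y_0+\ell\}$, we can write
$g(b\mid y)/g(y\mid y)=1+\int_y^bG(u,y)\,du$ with $|G|\le C$. By Fubini's theorem,
\[
\nu([y_0,b])=-\int_{y_0}^b\int_{[y_0,u]}G(u,y)\,\nu(dy)\,du
\]
for almost every $b\in[y_0,y_1)$, and by right continuity for every such $b$. Hence
$|\nu|([y_0,b])\le C\int_{y_0}^b|\nu|([y_0,u])\,du$. Gronwall's inequality gives
$\nu=0$ on $[y_0,y_1)$, which contradicts the choice of $y_0$ and proves the claim.

Now choose $\varphi_i\in\mathcal F_t$ along which
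$E[(1-\varphi(B_1))(1-\varphi(B_2))]$ tends to its infimum over $\mathcal F_t$. This
choice depends only on the distribution of $(B_1,B_2)$. By \eqref{eq:gram}, the
criterion equals $\|1-K\varphi\|^2$. So $K\varphi_i$ converges to the projection of
the constant $1$ on $\mathcal H_t$, which is $\mathbf 1\{y<t\}$. For every bounded
$\psi$, therefore,
\[
E[\psi(B_1)\mathbf 1\{Y<t\}]=\lim_{i\to\infty}E[\psi(B_1)\varphi_i(B_2)].
\]
This identifies the joint distribution of $(Y,B_1)$. By Lemma~\ref{lem:eq}(ii),
$b(\cdot\mid y)$ is continuous in $y$, so it is identified at every point of the
support of $Y$. Conversely, $\pi$ and these quantile functions determine the
distribution of $(B_1,B_2)$. Observational equivalence is thus the same as if $Y$
were observed, and Propositions~\ref{prop:main}, \ref{prop:set} and~\ref{prop:class}
apply with $x=y$ and $\mu(y)=y$.
\end{proof}

\section{Proofs for Estimation Results}

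\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:eq}, all constants below are uniform over $\mathcal P_\Lambda$.

\emph{First-step errors.} Drop the index $j$, and write
$\hat b(\alpha)=b(\alpha+e(\alpha))$. By Bernstein's inequality and a union bound
over a grid of mesh $1/L$, the following holds with probability tending to one: the
empirical measure of the $L$ uniform ranks gives every interval of length $l$ a mass
within $C\{(l\epsilon^3)^{1/2}+\epsilon^3\}$ of $l$. On this event,
$|e(0)|\le C\epsilon^3$ and
\[
|e(\alpha)-e(a)|\le C\{(|\alpha-a|\epsilon^3)^{1/2}+\epsilon^3\}
\qquad\text{for all }\alpha,a.
\]
Since $b'$ is bounded and Lipschitz, the increment of $\hat b-b$ between $a$ and
$\alpha$ is at most $C|e(\alpha)-e(a)|+C|e(a)||\alpha-a|$ in absolute value. This is
at most $C(|\alpha-a|\epsilon^3)^{1/2}$ when $|\alpha-a|\ge\epsilon/4$.

For $\alpha\ge\epsilon$ we have $\epsilon/4\le w_\alpha\le\alpha/4$. The difference
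quotient in Step~1 is exact for quadratics, so by Lemma~\ref{lem:eq}(i) its
approximation error is at most $Cw_\alpha^2/\alpha$. Its sampling error is at most
$C(\epsilon^3/w_\alpha)^{1/2}$. Both are of order $\epsilon(\epsilon/\alpha)^{1/5}$,
and hence
\begin{equation}\label{eq:first}
|\hat R_j(\alpha)-R_j(\alpha)|+|\hat\beta_j(\alpha)-\beta_j(\alpha)|
\le C\alpha\,\epsilon(\epsilon/\alpha)^{1/5},\qquad\alpha\in[\epsilon,1].
\end{equation}
Next, $\beta_j(\alpha)=nc_j\alpha+O(\alpha^2)$ and $c_1/c_0=\kappa$. The means and
variances of uniform order statistics give $e(0)=O_p(L^{-1})$ and
$e(L^{-1/3})=O_p(L^{-2/3})$. Thus $\hat\kappa-\kappa=O_p(L^{-1/3})$. We work on the
event on which \eqref{eq:first} holds and $|\hat\kappa-\kappa|\le DL^{-1/3}$. Its
probability is arbitrarily close to one for large $D$ and $L$.

\emph{The recursion.} By Lemma~\ref{lem:eq} and \eqref{eq:first}, for large $L$ we
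have $\alpha/C\le\hat R_j(\alpha)\le C\alpha$ and $\hat R_1\le\kappa_*\hat R_0$,
where $\kappa_*=(1+\bar\kappa)/2<1$. So the recursion is well defined,
$r_{i+1}\le\kappa_*r_i$, $N\le C\log L$ and $r_N\le C\epsilon$. Since $\alpha_i$ is
comparable to $r_i$ and lies in $[\epsilon,1]$, both $\sum_{i<N}\alpha_i$ and
$\sum_{i<N}(\epsilon/\alpha_i)^{1/5}$ are bounded by geometric series. With
$\eta_i=|\hat\kappa-\kappa|+\epsilon(\epsilon/\alpha_i)^{1/5}$, we obtain
\[
\textstyle\sum_{i<N}\eta_i\le C(DL^{-1/3}\log L+\epsilon).
\]
Moreover, $R_1/R_0=\kappa+O(\alpha)$, so
$r_{i+1}/(\hat\kappa r_i)\le1+C(\alpha_i+\eta_i)$. Multiplying these inequalities
gives $\hat\kappa^{-i}r_i\le Cr_0$ for all $i\le N$.

Evaluate \eqref{eq:rec} at $\alpha_i$, and replace $R_j$, $\beta_j$ and $\kappa$ by
their estimates. As $h$ is $1$-Lipschitz,
\[
h(r_i)=\hat\kappa^{-1}h(r_{i+1})+\hat\beta_1(\alpha_i)/\hat\kappa
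-\hat\beta_0(\alpha_i)+O(r_i\eta_i).
\]
Multiply by $\hat\kappa^{-i}$, sum over $i<N$, and use $|h(r_N)-r_N|\le Cr_N^2$. Then
\[
|\hat h(r_0)-h(r_0)|
\le C\hat\kappa^{-N}r_N^2+C\sum_{i<N}\hat\kappa^{-i}r_i\eta_i
\le C(DL^{-1/3}\log L+\epsilon)
\]
for all $r_0\le\max\hat R_0$. Finally, $|\max\hat R_0-\bar r|\le C\epsilon$, so the
same bound holds on $[0,\bar r]$. The bound for $\hat v_j$ follows from
\eqref{eq:foc}, \eqref{eq:first} and $|e(0)|\le C\epsilon^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We construct two structures whose bid distributions differ only near the lowest bid
in group~1. Let $\zeta$ be the distribution function of a smooth, symmetric, unimodal
density supported on $[0,\log\bar t\,]$, with $\bar t$ so large that $|\zeta''|\le1$.
Then $\zeta''\ge0$ wherever $\zeta\le1/2$, so $\zeta''\ge-2\zeta$ everywhere. Define
\[
\psi(t)=t\{1-\zeta(\log t)\},\qquad\Phi(t)=n\psi(t)+t\psi'(t).
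\]
On $[0,1]$ we have $\psi(t)=t$ and $\Phi(t)=(n+1)t$, and both functions vanish on
$[\bar t,\infty)$. Also, with $\zeta$ and its derivatives evaluated at $\log t$,
\[
\psi'=1-\zeta-\zeta'\le1,\qquad
\Phi'=n+1-\{(n+1)\zeta+(n+2)\zeta'+\zeta''\}\le n+1.
\]
Put $\kappa=1/(2\bar t\,)$ and $w=L^{-1/3}$, and let $L$ be large.

\emph{The two structures.} The first is risk neutral with uniform values:
$h(r)=r$, $b_0(\alpha)=n\alpha$ and $b_1(\alpha)=n\kappa\alpha$. For the second, keep
$b_0$, and set $\tilde\kappa=\kappa(1+w)$ and
\[
\tilde b_1(\alpha)=n\kappa\{\alpha+w^2\psi(\alpha/w)\},\quad\text{so that}\quad
\tilde R_1(\alpha)=\kappa\alpha\{1+w\psi'(\alpha/w)\}.
\]
In both structures $R_0(\alpha)=\alpha$ and $\bar r=1$. Let $\tilde h(r)=H(r)-nr$,
where $H$ is defined recursively on $[0,1]$ by
\[
H(r)=\frac{(n+1)r+w^2\Phi(r/w)}{1+w}\quad(r\le\bar tw),\qquad
H(r)=\frac{H(\kappa r)}{\tilde\kappa}\quad(r>\bar tw).
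\]
Then $\tilde h(r)=r$ on $[0,w]$. The two formulas agree on $[\bar tw,2\bar tw]$, so
$H$ is smooth. Let $i(r)\le C\log L$ be the first $i\ge0$ with
$\kappa^ir\le\bar tw$. We have $H'(r)=(1+w)^{-i(r)}H'(\kappa^{i(r)}r)$, and
$H''(r)=\kappa H''(\kappa r)/(1+w)$ for $r>\bar tw$. Therefore
\[
n+1-Cw\log L\le H'\le n+1,\qquad|H''|\le\max|\Phi''|.
\]
So $\tilde h$ is admissible, with $\tilde h'(0)=1$ and $\tilde h'\ge1/2$.

The implied values are $\tilde v_0=b_0+\tilde h(R_0)=H$ and
$\tilde v_1=\tilde b_1+\tilde h(\tilde R_1)$. If $\alpha\le\bar tw$, then
$0\le\tilde R_1(\alpha)\le w$, and so
\[
\tilde v_1(\alpha)=\tilde b_1(\alpha)+\tilde R_1(\alpha)
=\kappa\{(n+1)\alpha+w^2\Phi(\alpha/w)\}=\tilde\kappa H(\alpha).
\]
If $\alpha>\bar tw$, then $\tilde v_1(\alpha)=H(\kappa\alpha)=\tilde\kappa H(\alpha)$.
Thus $\tilde v_1=\tilde\kappa\tilde v_0$. By Lemma~\ref{lem:eq}(iv), $b_0$ and
$\tilde b_1$ are the equilibrium bids of this structure. Both structures belong to
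$\mathcal P_\Lambda$ once $\Lambda$ exceeds a constant that does not depend on $L$.

\emph{Separation and closeness.} Since $H(r)\le(n+1)r$, the recursion gives
$H(1)\le(n+1)(1+w)^{-i(1)}$, and $i(1)$ is of exact order $\log L$. Hence
$h(1)-\tilde h(1)\ge2aL^{-1/3}\log L$ for some $a>0$. The bid distributions coincide
in group~0. In group~1 they have the same support, and their density ratio is
$1+O(w)$ on a set of probability $\bar tw$ and equals one elsewhere. The
Kullback--Leibler divergence between the two samples is therefore at most $CLw^3=C$.
When two distributions have divergence at most $C$, every test between them has an
error probability of at least $e^{-C}/4$ under one of the two
\citep[Theorem~2.2]{T09}. Applying this to the test that selects whichever of $h(1)$
and $\tilde h(1)$ is closer to $\check h(1)$ proves the proposition.
\end{proof}

\end{document}
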